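\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\spn}{spn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A short proof of the non-existence of a universal zero entropy system]{A short proof of the non-existence of a universal zero entropy system for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a countably infinite amenable group. We give an elementary proof that a topological action of $G$ which carries every ergodic system of entropy zero has positive topological entropy. The theorem is due to J.~Serafin for $G=\mathbb Z$ and to G.~Veprev for non-periodic and then for all infinite amenable groups. Our proof uses one explicit binary process, built from products of independent bits.
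\end{abstract}

\section{Introduction}

In this note we reprove the main result of~\cite{V1}: an action of zero topological entropy cannot realize all ergodic actions of zero entropy. The argument works for every countably infinite amenable group, periodic or not. It starts from the following observation. A fair random bit can be written as a product of many independent bits, each of very small entropy. We do this at all points of the group at once, and show that the number of factors can be doubled \emph{without changing the distribution of the process on a given finite set} (Lemma~\ref{lm_window}). Repeated doubling gives an ergodic process of entropy zero whose coordinates are independent on sets that are too large for the given topological system.

The proof is contained in Sections~\ref{sec_main} and~\ref{sec_constr}. Section~\ref{sec_scaling} is a supplement. It shows that the same process also gives the actions of almost complete growth of~\cite{V1}.

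\subsection{Classical notions}
We refer to~\cite[Chapter~9]{KL} for the entropy theory of amenable groups. Throughout, $G$ is a countably infinite amenable group with identity $e$, and $\{F_n\}$ is an arbitrary left F\o lner sequence in~$G$. Thus $|F_n|\to\infty$, and $|BF_n\setminus F_n|=o(|F_n|)$ for every finite $B\subset G$. Logarithms are natural unless a base is shown.

\subsubsection{Topological entropy}
Let $G$ act by homeomorphisms on a compact metric space $(X,d)$. A set $N\subset X$ is an \emph{$(F,\eps)$-net} if for every $x\in X$ there is $p\in N$ with $d(gx,gp)\le\eps$ for all $g\in F$. Let $\spn(d,F,\eps)$ be the least size of such a net. Then
\[
h_{top}(X,G)=\sup_{\eps>0}\ \limsup_{n\to\infty}\frac{\log\spn(d,F_n,\eps)}{|F_n|}.
\]

\subsubsection{Measure entropy}
The group acts on $\Omega=\{0,1\}^G$ by $(gy)_h=y_{hg}$, so that $y_g=(gy)_e$. For a probability measure $\nu$ on $\Omega$ and a finite $F\subset G$, let $H_\nu(F)$ be the Shannon entropy of the random word $y|_F$. If $\nu$ is invariant, the generator theorem gives
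\begin{equation}\label{eq_entropy}
h(\Omega,\nu,G)=\lim_{n\to\infty}\frac{H_\nu(F_n)}{|F_n|}.
\end{equation}
This is the only fact about dynamical entropy that our proofs need.

\subsection{Universal systems of entropy zero}
A topological system is a \emph{universal zero entropy system} if its ergodic invariant measures represent, up to isomorphism, all ergodic actions of entropy zero and no others. By the variational principle, its topological entropy would be zero. B.~Weiss asked whether such a system exists.

Serafin~\cite{S} showed that there is none for $G=\mathbb Z$. Veprev~\cite{V1} treated non-periodic amenable groups by means of scaling entropy, adic transformations and coinduction. In~\cite{V2} he gave a shorter proof that covers all infinite amenable groups. That proof is a Baire category argument in the space of actions. It relies on the density of Bernoulli actions and on the genericity of ergodicity and of zero entropy, and then passes from sequential entropy through scaling entropy to topological entropy. Lott~\cite{L} proved a related generic lower bound for Hamming covering numbers, using hyperfiniteness of the orbit relation.

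We prove the theorem in the following form, where isomorphisms are relaxed to factor maps. A non-periodic group is infinite, so this contains~\cite[Theorem~1]{V1}.

\begin{thm}\label{thm_univ}
Let a countably infinite amenable group $G$ act by homeomorphisms on a compact metric space $(X,d)$. Assume that every ergodic zero entropy action of $G$ on a non-atomic Lebesgue space is a factor of $(X,\mu,G)$ for some invariant Borel probability measure~$\mu$. Then $h_{top}(X,G)>0$.
\end{thm}

The proof needs no genericity results, no Rokhlin lemma or tilings, and no slow entropy invariants. Some of its ideas have been used before. Splitting a F\o lner set into sparse classes and seeking independence along each class comes from~\cite{V2}, which builds on Ryzhikov's work~\cite{R1}. Our process is a finitary version of the Poisson suspension of a rank-one action. Danilenko~\cite{D} used such suspensions to obtain mixing zero entropy actions of all infinite amenable groups. For $G=\mathbb Z$, Ryzhikov~\cite[Section~8]{R2} used them to combine zero entropy with independence along sparse sets. Estimate~\eqref{eq_max} below is the standard bound for a maximum of sub-Gaussian sums. The contribution of this note is the direct construction of Section~\ref{sec_constr} and the short route from it to Theorem~\ref{thm_univ}.

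\section{Proof of the non-existence of a universal system}\label{sec_main}

In this section we deduce Theorem~\ref{thm_univ} from the existence of a suitable process. The process is constructed in Section~\ref{sec_constr}.

\begin{defn}
Let $\nu$ be a probability measure on $\Omega$. A finite set $S\subset G$ is \emph{$\nu$-independent} if the coordinates $y_s$, $s\in S$, are independent fair bits under~$\nu$.
\end{defn}

\begin{thm}\label{thm_process}
Let $\phi_1,\phi_2,\ldots$ be non-negative functions on $\mathbb N$ with $\phi_k(n)=o(|F_n|)$ for each fixed~$k$. There exist a non-atomic ergodic invariant probability measure $\nu$ on $\Omega$ of entropy zero, and positive integers $n_1<n_2<\cdots$ and $r_1,r_2,\ldots$, with the following property. For every $k$, the set $F_{n_k}$ splits into $r_k$ (possibly empty) $\nu$-independent parts, and
\begin{equation}\label{eq_size}
\frac{|F_{n_k}|}{r_k}\ge k\bigl(1+\phi_k(n_k)\bigr).
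\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_univ}]
Suppose that $h_{top}(X,G)=0$. Then Theorem~\ref{thm_process} applies to the functions $\phi_k(n)=\log\spn(d,F_n,1/k)$ and gives a measure~$\nu$. By assumption, there are an invariant measure $\mu$ on $X$ and a factor map $\pi\colon(X,\mu)\to(\Omega,\nu)$. Put $u(x)=2\pi(x)_e-1\in\{-1,1\}$. Then $u(gx)=2\pi(x)_g-1$ almost everywhere.

Let $f\colon X\to[-1,1]$ be continuous, with modulus of continuity $\omega$. Fix $k$. Let $S$ be the largest of the $r_k$ parts of $F_{n_k}$, and let $N$ be an $(F_{n_k},1/k)$-net of least size. By~\eqref{eq_size}, $\log|N|\le|S|/k$. Define
\[
Z(x)=\max_{p\in N}\ \sum_{s\in S}u(sx)f(sp).
\]
Since $\mu$ is invariant and $N$ is a net,
\begin{equation}\label{eq_net}
|S|\int uf\,d\mu=\int\sum_{s\in S}u(sx)f(sx)\,d\mu(x)\le\int Z\,d\mu+|S|\,\omega(1/k).
\end{equation}
The functions $x\mapsto u(sx)$, $s\in S$, are independent fair signs. By Jensen's inequality and the bound $\cosh 1<e^{1/2}$,
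\begin{equation}\label{eq_max}
\exp\int Z\,d\mu\le\sum_{p\in N}\int\prod_{s\in S}e^{u(sx)f(sp)}\,d\mu(x)=\sum_{p\in N}\prod_{s\in S}\cosh f(sp)\le|N|\,e^{|S|/2}.
\end{equation}
Together, \eqref{eq_net} and~\eqref{eq_max} give $\int uf\,d\mu\le\frac12+\frac1k+\omega(1/k)$. Letting $k\to\infty$, we get $\int uf\,d\mu\le\frac12$ for every continuous $f\colon X\to[-1,1]$. But such functions approximate $u$ in $L^1(\mu)$, and $\int u^2\,d\mu=1$. This is a contradiction.
\end{proof}

\section{Construction of the process}\label{sec_constr}

\subsection{Products over a window}
Let $B\subset G$ be finite and non-empty. Take independent bits $z_g$, $g\in G$, each equal to $1$ with probability $2^{-1/|B|}$, and let $\nu_B$ be the distribution of the process
\[
y_g=\prod_{b\in B}z_{bg},\qquad g\in G.
\]
The map $z\mapsto y$ commutes with the action of $G$, so $\nu_B$ is invariant. For every finite $C\subset G$,
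\begin{equation}\label{eq_moments}
\nu_B\{y\colon y_g=1\text{ for all }g\in C\}=2^{-|BC|/|B|}.
\end{equation}
In particular, each $y_g$ is a fair bit. We say that two measures on $\Omega$ \emph{agree on} a finite set $E$ if they give the same distribution to $y|_E$. Write $\eta(t)=-t\log t-(1-t)\log(1-t)$.

\begin{lm}\label{lm_window}
The measures $\nu_B$ have the following properties.
\begin{enumerate}
\item If the sets $BC_1,\ldots,BC_m$ are pairwise disjoint, then the words $y|_{C_1},\ldots,y|_{C_m}$ are independent under $\nu_B$.
\item $H_{\nu_B}(F)\le|BF|\,\eta(2^{-1/|B|})$ for every finite $F\subset G$.
\item For every finite $E\ni e$ there is a set $B'$ with $|B'|=2|B|$ such that $\nu_{B'}$ and $\nu_B$ agree on~$E$.
\end{enumerate}
\end{lm}

\begin{proof}
Parts (1) and (2) hold because $y|_C$ is a function of $z|_{BC}$. For part (3), use that $G$ is infinite to pick $t\notin BE(BE)^{-1}$, and put $B'=B\cup tB$. The sets $BE$ and $tBE$ are disjoint, so $|B'C|=2|BC|$ for all $C\subset E$. In particular, $|B'|=2|B|$. Hence the probabilities~\eqref{eq_moments} with $C\subset E$ are the same for $B'$ as for $B$. By inclusion--exclusion, they determine the distribution of $y|_E$.
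\end{proof}

\subsection{Proof of Theorem~\ref{thm_process}}
Enumerate $G=\{g_1,g_2,\ldots\}$. We define windows $B_k$ with $|B_k|=2^{k-1}$ and increasing finite sets $E_k$ by induction, starting from $B_1=E_1=\{e\}$ and $n_0=0$. Given $B_k$ and $E_k$, put $r_k=|B_kE_k|^2$. Choose $n_k>n_{k-1}$ so large that~\eqref{eq_size} holds and $|B_kF_{n_k}|\le2|F_{n_k}|$. Put
\[
E_{k+1}=E_k\cup E_kF_{n_k}\cup\{g_k\}.
\]
By part (3) of Lemma~\ref{lm_window}, choose $B_{k+1}$ of size $2|B_k|$ so that $\nu_{B_{k+1}}$ and $\nu_{B_k}$ agree on $E_{k+1}$.

The sets $E_k$ increase to $G$. By Kolmogorov's extension theorem, there is a measure $\nu$ that agrees with $\nu_{B_k}$ on $E_{k+1}$ for every~$k$. It is invariant, being the weak limit of the invariant measures $\nu_{B_k}$. We check its remaining properties.

\smallskip
\emph{Entropy.} Since $F_{n_k}\subset E_{k+1}$, part (2) of Lemma~\ref{lm_window} gives
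\[
\frac{H_\nu(F_{n_k})}{|F_{n_k}|}\le2\,\eta(2^{-1/|B_k|})\longrightarrow2\,\eta(1)=0.
\]
By~\eqref{eq_entropy}, $\nu$ has entropy zero.

\smallskip
\emph{Independence.} Write $K=B_kE_k$. Call distinct $s,s'\in F_{n_k}$ adjacent if $Ks$ meets $Ks'$, that is, if $s'\in K^{-1}Ks$. Each point has fewer than $|K|^2=r_k$ neighbours. So greedy colouring splits $F_{n_k}$ into $r_k$ parts, none of which contains two adjacent points. Let $S$ be one of the parts. By part (1) of Lemma~\ref{lm_window} and the inclusion $E_kS\subset E_{k+1}$,
\begin{equation}\label{eq_blocks}
\text{the words } y|_{E_ks},\ s\in S,\text{ are independent under }\nu.
\end{equation}
As $e\in E_k$, the set $S$ is $\nu$-independent. By~\eqref{eq_size}, the largest part has at least $k$ elements. Thus every point of $\Omega$ has measure at most $2^{-k}$ for all $k$, and $\nu$ is non-atomic.

\smallskip
\emph{Ergodicity.} Let $A\subset\Omega$ be invariant and let $\eps>0$. Choose $k\ge2$ and a set $A'$ that depends only on $y|_{E_k}$, with $\nu(A\triangle A')<\eps$. Take distinct $s,t$ in the largest part of $F_{n_k}$. The sets $s^{-1}A'$ and $t^{-1}A'$ depend only on $y|_{E_ks}$ and $y|_{E_kt}$ respectively, so~\eqref{eq_blocks} gives
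\[
\nu(s^{-1}A'\cap t^{-1}A')=\nu(A')^2.
\]
The left side is within $2\eps$ of $\nu(A)$, and the right side is within $2\eps$ of $\nu(A)^2$. Since $\eps$ is arbitrary, $\nu(A)\in\{0,1\}$. This proves Theorem~\ref{thm_process}, and with it Theorem~\ref{thm_univ}.\qed

\begin{rem}
In Theorem~\ref{thm_univ} it is enough to make the assumption for free actions. Indeed, $G$ has a free mixing action of entropy zero~\cite[Theorem~0.1]{D}. Its product with $(\Omega,\nu,G)$ is free and ergodic, has entropy zero, and factors onto $(\Omega,\nu,G)$.
\end{rem}

\section{Remarks on the scaling entropy}\label{sec_scaling}

In~\cite{V1}, the non-existence of a universal system is derived from the existence of ergodic actions of \emph{almost complete growth}. For general amenable groups these were obtained in~\cite{V2} by Baire category, and it is noted there that no explicit construction was known. We show that Section~\ref{sec_constr} provides one.

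Fix positive weights $a_h$, $h\in G$, with $a_e=1$ and $\sum_h a_h<\infty$. Consider the following metrics on~$\Omega$:
\[
\rho(y,y')=\sum_{h\in G}a_h|y_h-y'_h|,\qquad \rho_n(y,y')=\frac1{|F_n|}\sum_{g\in F_n}\rho(gy,gy').
\]
Let $\Phi_\rho(n,\eps)=\log_2m$, where $m\ge1$ is the least number of measurable sets of $\rho_n$-diameter less than $\eps$ whose union has $\nu$-measure greater than $1-\eps$. For functions that are non-increasing in $\eps$, write $\Psi\preceq\Phi$ if for each $\eps>0$ there is $\delta>0$ with $\Psi(n,\eps)=O(\Phi(n,\delta))$. The \emph{scaling entropy} of $(\Omega,\nu,G)$ is the class of all $\Phi$ with $\Phi\preceq\Phi_\rho\preceq\Phi$. By a theorem of Zatitskiy, every bounded separable measurable metric gives the same class (see~\cite{VVZ}).

\begin{thm}\label{thm_growth}
Let $\phi(n)=o(|F_n|)$ be non-negative, and let $\nu$ be the ergodic measure given by Theorem~\ref{thm_process} with all $\phi_k=\phi$. Then every $\Phi$ in the scaling entropy class of $(\Omega,\nu,G)$ satisfies $\Phi(n,\eps)=o(|F_n|)$ for all $\eps>0$, and $\Phi(n,\eps)\ne O(\phi(n))$ for all sufficiently small $\eps>0$.
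\end{thm}

\begin{proof}
Both assertions pass to equivalent functions, so it suffices to consider $\Phi_\rho$.

For the first one, choose a finite $C\ni e$ with $\sum_{h\notin C}a_h<\eps$. Cylinders over $CF_n$ have $\rho_n$-diameter less than $\eps$, and
\[
H_n:=H_\nu(CF_n)\le H_\nu(F_n)+|CF_n\setminus F_n|\log2=o(|F_n|).
\]
By Markov's inequality, the cylinders of measure at least $e^{-2H_n/\eps}$ cover a set of measure at least $1-\eps/2$. There are at most $e^{2H_n/\eps}$ of them, so $\Phi_\rho(n,\eps)=o(|F_n|)$.

For the second one, write $F=F_{n_k}$ and $r=r_k$, and let $S_1,\ldots,S_r$ be the $\nu$-independent parts of~$F$. Fix $w\in\Omega$ and put $\sigma_g(y)=1-2|y_g-w_g|$. On each part these are independent fair signs. Applying H\"older's inequality over the parts, as in~\cite{J}, we obtain
\[
\int\exp\Bigl(\frac1r\sum_{g\in F}\sigma_g\Bigr)\,d\nu\le\prod_{j=1}^r\biggl(\int\exp\Bigl(\sum_{g\in S_j}\sigma_g\Bigr)\,d\nu\biggr)^{1/r}\le e^{|F|/(2r)}.
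\]
If $\rho_{n_k}(y,w)<\frac18$, then $\sum_{g\in F}\sigma_g(y)>\frac34|F|$. By Markov's inequality, every measurable set of $\rho_{n_k}$-diameter less than $\frac18$ therefore has measure at most $e^{-|F|/(4r)}$. In view of~\eqref{eq_size},
\[
\Phi_\rho\bigl(n_k,\tfrac18\bigr)\ge\frac{|F|}{4r}-1\ge\frac k4\bigl(1+\phi(n_k)\bigr)-1.
\]
Hence $\Phi_\rho(n,\eps)\ne O(\phi(n))$ for all $\eps\le\frac18$.
\end{proof}

\end{document}
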